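# A short proof of gradient regularity for $(s,p)$-harmonic functions, $1<p\le 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bögelein, Duzaar, Liao, Molica Bisci and Servadei proved that, for $1<p\le2$, the gradient of an $(s,p)$-harmonic function lies in every $L^q_{\rm loc}$, $q<\infty$, and is fractionally differentiable, with estimates that are stable as $s\uparrow1$. We give a short, self-contained proof of all these statements. It uses neither the fractional Sobolev inequality nor viscosity solutions, and it does not assume continuity. For $p<2$ it also gives a strictly larger order of differentiability.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be open and bounded, and put $J(t)=|t|^{p-2}t$. A function $u\in W^{s,p}_{\rm loc}(\Omega)$ with $\int_{\mathbb R^N}|u|^{p-1}(1+|x|)^{-N-sp}dx<\infty$ is *$(s,p)$-harmonic* in $\Omega$ if
$$
\iint_{\mathbb R^N\times\mathbb R^N}\frac{J(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dx\,dy=0 \tag{1}
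$$
for all $\varphi\in W^{s,p}(\Omega)$ with compact support in $\Omega$. For a ball $B_R=B_R(x_0)\Subset\Omega$, set
$$
M=\|u\|_{L^\infty(B_R)}+\Big(R^{sp}\!\int_{\mathbb R^N\setminus B_R}\frac{|u(x)|^{p-1}}{|x-x_0|^{N+sp}}\,dx\Big)^{\frac1{p-1}}+R^{s-\frac Np}(1-s)^{\frac1p}[u]_{W^{s,p}(B_R)},
$$
where $[f]_{W^{\alpha,q}(B)}^q=\iint_{B\times B}|f(x)-f(y)|^q|x-y|^{-N-\alpha q}\,dx\,dy$.

**Theorem.** *Let $1<p\le2$ and $0<s_0\le s<1$. Let $u$ be locally bounded and $(s,p)$-harmonic in $\Omega$, and let $B_R\Subset\Omega$.*

**(i)** *For every $q\in[p,\infty)$ we have $u\in W^{1,q}_{\rm loc}(\Omega)$ and*
$$\|\nabla u\|_{L^q(B_{R/2})}\le C(N,p,s_0,q)\,R^{\frac Nq-1}M.$$

**(ii)** *For every $\gamma\in(0,1)$ we have $u\in C^{0,\gamma}_{\rm loc}(\Omega)$ and*
$$[u]_{C^{0,\gamma}(B_{R/2})}\le C(N,p,s_0,\gamma)\,R^{-\gamma}M.$$

**(iii)** *Let $q\in[2,\infty)$ and $0<\alpha<\beta_*:=2\theta/q$, where*
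$$\theta=\min\Big\{a,\ \frac{sp}{2-p}\Big\},\qquad a=1-\frac{(1-s)p}{2}.$$
*Then $\nabla u\in W^{\alpha,q}_{\rm loc}(\Omega)$ and*
$$[\nabla u]_{W^{\alpha,q}(B_{R/2})}\le C\,R^{\frac Nq-1-\alpha}M,$$
*where $C$ depends only on $N,p,s_0,q$ and a positive lower bound for $\beta_*-\alpha$.*

Fractions with denominator $2-p$ are read as $+\infty$ when $p=2$. The constants depend on $s_0$ rather than $s$, so they are stable as $s\uparrow1$.

### Previous results

Parts (i) and (ii) are Theorems 1.1–1.3 of Bögelein, Duzaar, Liao, Molica Bisci and Servadei [1]. Their Theorem 1.4 is (iii) with $\beta_*$ replaced by
$$\beta=\max\Big\{\frac{sp}{q},\ \frac{1-(1-s)p}{q-1}\Big\}.$$
Independently, Diening, Kim, Lee and Nowak [2] proved $\nabla u\in W^{\alpha,p}_{\rm loc}$ for $\alpha<\max\{sp/2,\,1-(1-s)p\}$. Both papers develop the difference quotient method of Brasco–Lindgren [3], Brasco–Lindgren–Schikorra [4] and Garain–Lindgren [5].

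A second route is the Ishii–Lions method. Biswas and Topp [6] used it to prove Lipschitz continuity for $sp>p-1$. Biswas and Sen [7] extended this to all $s$ when $p\le2$, with constants that are not stable as $s\uparrow1$. This route rests on the continuity of weak solutions [8] and on their equivalence with viscosity solutions [9], and it does not give (iii). More recently, Zhang [10] proved $C^{1,\alpha}$ regularity, for some $\alpha>0$, for globally bounded solutions with $sp>p-1$. These pointwise gradient bounds are not part of the theorem of [1], and we neither use nor reprove them.

### What is new

The main contribution is the proof. The argument in [1] uses two tail estimates, four energy inequalities, three iteration schemes and several quoted embedding theorems. Here the differenced equation is tested twice, and each test is followed by a finite induction. Three observations make this possible.

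1. **No tail estimate for differences is needed.** If the kernel is cut at a fixed *height*, its long-range part becomes a term $F(x,u(x))$, with $F$ Lipschitz in $x$ and nondecreasing in $u$. The dependence on $u$ has a good sign and is dropped.
2. **Existence and integrability of the gradient come from the same induction.** Each step raises the exponent $\lambda$ in $\int|u(x+h)-u(x)|^{\max\{p,\lambda\}}dx\lesssim|h|^\lambda$ by a fixed amount.
3. **Part (iii) needs only a linear test function.** The parallelogram law controls the cutoff error, and all $q$ follow by Hölder's inequality.

The range in (iii) also contains the range in [1]. Indeed, $a=\frac{sp}2+\frac{2-p}2$, so $\theta\ge sp/2$, strictly if $p<2$. Moreover, $1-(1-s)p=2a-1$ is smaller than both $a$ and $sp$, hence smaller than $\theta$. Since $\frac1{q-1}\le\frac2q$, we get
$$\beta_*\ge\beta,\qquad\text{and}\qquad \beta_*>\beta\ \text{ if }p<2 .$$
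For example, $p=\frac32$, $s=\frac12$, $q=2$ gives $\beta=\frac38$ and $\beta_*=\frac58$. To my knowledge this improvement is new.

Beyond elementary inequalities, we use only two textbook facts: the difference quotient characterization of $W^{1,q}$ and, for (ii), Morrey's inequality.

## 2. Set-up and three lemmas

Write
$$\tau_hf(x)=f(x+h)-f(x),\qquad D_hf=\frac{\tau_hf}{|h|},\qquad \|f\|_{q,r}=\|f\|_{L^q(B_r)}.$$
Estimates involving the increments $h,z$ are meant for all $0<|h|,|z|\le1$.

The theorem is invariant under translations, dilations and multiplication of $u$ by constants. We may therefore assume that $x_0=0$, that $M=1$, and that $R$ is any convenient number. In particular $|u|\le1$ on $B_R$.

Each step below shrinks the radius by at most $5$. The number of steps depends only on $s_0$, $q$ and, in (iii), the lower bound for $\beta_*-\alpha$. We fix $R\ge12$, depending only on these parameters, so large that all radii remain at least $R/2$.

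The notation $\lesssim$ hides constants depending on $N$, $p$, these parameters, and the constants in the hypotheses of the statement being proved.

Put $\varepsilon=(1-s)p$ and split the kernel as
$$(1-s)|z|^{-N-sp}\,dz=|z|^{-p}\,d\nu(z)+K(z)\,dz,$$
where
$$K(z)=(1-s)\min\{1,|z|^{-N-sp}\},\qquad d\nu(z)=(1-s)|z|^{\varepsilon-N}\big(1-|z|^{N+sp}\big)_+\,dz.$$
The measure $\nu$ lives on $B_1$, and the last factor in its density lies in $[\frac14,1]$ on $B_{3/4}$. Let $\langle\,\cdot\,\rangle_t$ denote the $\nu$-average over $z\in B_t$. For $0<t\le1$, polar coordinates give
$$
t^\varepsilon\lesssim\nu(B_t)\lesssim t^\varepsilon,\qquad \big\langle|z|^{-\sigma}\big\rangle_t\lesssim t^{-\sigma}\quad\text{for }0\le\sigma\le1-s. \tag{2}
$$
These bounds are uniform in $s$ because $\frac1p\le\frac{1-s}{\varepsilon-\sigma}\le\frac1{p-1}$.

For fixed $h$, let $w=\tau_hu$, and define the following functions of $(x,z)$:
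$$S=J(D_zu(x+h))-J(D_zu(x)),\qquad T=|D_zu(x+h)|+|D_zu(x)|,\qquad e=S\,D_zw .$$
Note that $D_zw(x)=D_zu(x+h)-D_zu(x)$. The function $J$ is increasing and $(p-1)$-Hölder continuous, and $J'\ge(p-1)T^{p-2}$ on $[-T,T]$. Hence
$$
e\ge0,\qquad |S|\le2|D_zw|^{p-1},\qquad (p-1)|D_zw|^2\le e\,T^{2-p}. \tag{3}
$$

**Lemma 1 (the differenced equation).** *If $\varphi\in W^{s,p}(\mathbb R^N)$ is supported in $B_{R-2}$ and $\varphi w\ge0$, then*
$$\iint S\,D_z\varphi\;dx\,d\nu(z)\le C|h|\,\|\varphi\|_{L^1}.$$

*Proof.* For $x\in B_R$ and $|t|\le1$, let
$$F(x,t)=2\int_{\mathbb R^N}J(t-u(y))\,K(x-y)\,dy .$$
The function $K$ is Lipschitz, and $K(x-y)+|\nabla K(x-y)|\lesssim(1+|y|)^{-N-sp}$ for $x\in B_R$. Since $M=1$, it follows that $F$ is bounded and that $|F(x,t)-F(x',t)|\lesssim|x-x'|$. Also, $F$ is nondecreasing in $t$.

By the splitting of the kernel and the symmetry of $K$, equation (1) reads
$$\iint J(D_zu)\,D_z\psi\;dx\,d\nu(z)=-\int F(x,u(x))\,\psi(x)\,dx$$
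for test functions $\psi$ supported in $B_{R-1}$. The choice $\psi=\varphi(\cdot-h)-\varphi$ gives
$$\iint S\,D_z\varphi\;dx\,d\nu=\int\big[F(x,u(x))-F(x+h,u(x+h))\big]\varphi(x)\,dx .$$
Since $\varphi w\ge0$, replacing $F(x,u(x))$ by $F(x,u(x+h))$ can only increase the right-hand side. After this replacement the bracket is $O(|h|)$. ∎

The next two lemmas do not involve the equation. The first is a version of an averaging argument of Bourgain, Brezis and Mironescu [11]; compare [3, Proposition 2.6].

**Lemma 2 (averaging).** *For $1\le\ell<\infty$ and $f\in L^\ell(B_{r+2})$,*
$$\|D_hf\|_{\ell,r}\lesssim\big\langle\|D_zf\|_{\ell,r+1}\big\rangle_{|h|}.$$

*Proof.* Let $0<t\le|h|$, $n=\lceil|h|/t\rceil$ and $\xi=h/n$, so that $t/2\le|\xi|\le t$. The ball $B'=B_{|\xi|/4}(\xi/2)$ is invariant under $z\mapsto\xi-z$ and lies in $\{t/8\le|z|\le3t/4\}$.

For $z\in B'$, go from $x$ to $x+h$ by alternating the steps $z$ and $\xi-z$, each taken $n$ times. Since $n|z|\le|h|$ and $n|\xi-z|\le|h|$, the triangle inequality gives
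$$\|D_hf\|_{\ell,r}\le\|D_zf\|_{\ell,r+1}+\|D_{\xi-z}f\|_{\ell,r+1}.$$
Averaging over $z\in B'$ with respect to Lebesgue measure, we get
$$\|D_hf\|_{\ell,r}\lesssim t^{-N}\int_{t/8\le|z|\le3t/4}\|D_zf\|_{\ell,r+1}\,dz .$$
Multiply by $\varepsilon t^{\varepsilon-1}$ and integrate over $0<t<|h|$:
$$|h|^\varepsilon\|D_hf\|_{\ell,r}\lesssim\int_{|z|\le\frac34|h|}\|D_zf\|_{\ell,r+1}\,\varepsilon|z|^{\varepsilon-N}dz\lesssim\int_{B_{|h|}}\|D_zf\|_{\ell,r+1}\,d\nu .$$
Now use (2). ∎

The second is the classical dyadic argument behind Marchaud's inequality.

**Lemma 3 (dyadic summation).** *Let $k\in\{1,2\}$, $0\le c\le k$ and $b>c$. Suppose that $0\le\phi(h)\lesssim1$ and*
$$\phi(h)\le2^{-k}\phi(2h)+C|h|^b\qquad\text{for }|h|\le\tfrac12.$$
*Then $\phi(h)\lesssim|h|^c$, with a constant depending also on a lower bound for $b-c$. In particular, if $\|f\|_{q,r+1}\lesssim1$, $0\le c\le1$ and $b>c$, then*
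$$
\|\tau_h^2f\|_{q,r}\lesssim|h|^b\quad\Longrightarrow\quad\|\tau_hf\|_{q,r}\lesssim|h|^c. \tag{4}
$$

*Proof.* The function $\Phi(h)=\phi(h)/|h|^c$ satisfies $\Phi(h)\le\Phi(2h)+C|h|^{b-c}$ for $|h|\le\frac12$, and is bounded for $|h|>\frac12$. Iterate and sum the geometric series. For (4), take $k=1$ and use $2\tau_h=\tau_{2h}-\tau_h^2$. ∎

## 3. Integrability of the gradient

For $k\ge1$ let $V_k(t)=|t|^{k-1}t$. If $m=\max\{|t|,|t'|\}$, then
$$
\tfrac12m^{k-1}|t-t'|\le|V_k(t)-V_k(t')|\le k\,m^{k-1}|t-t'|. \tag{5}
$$
The upper bound is the mean value theorem. For the lower bound we may assume $t=m$. The middle term is then at least $m^{k-1}(m-t')$ if $t'\ge0$, and at least $m^k$ if $t'<0$.

As in [1, 4, 5], we test with a power of $\tau_hu$.

**Proposition 4.** *Let $q\ge p$, $s\le\gamma\le1$ and $5\le r\le R-2$. If $\|\tau_hu\|_{q,r}\lesssim|h|^\gamma$ for all $h$, then*
$$\|\tau_h^2u\|_{q,r-4}^q\lesssim|h|^{\gamma q+sp/2}.$$
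*The constant is uniform in $\gamma$, and in $q$ on bounded sets.*

*Proof.* **Step 1: an energy bound.** Put
$$\eta(x)=\min\{1,(r-2-|x|)_+\},\qquad g=V_{q-p+1}(w),\qquad\varphi=\eta^pg.$$
Since $w$ is bounded on $B_r$ and belongs to $W^{s,p}(B_r)$, the function $\varphi$ is admissible in Lemma 1. Let
$$m=\max\{|w(x)|,|w(x+z)|\},\qquad\bar\eta=\max\{\eta(x),\eta(x+z)\}.$$
The product rule gives $D_z\varphi=\bar\eta^pD_zg+g_*D_z(\eta^p)$, where $g_*$ is either $g(x)$ or $g(x+z)$. Here $|g_*|\le m^{q-p+1}$ and $|D_z(\eta^p)|\le2\bar\eta^{p-1}$. Since $S$ and $D_zg$ have the same sign, (5) yields
$$
S\,D_z\varphi\ \ge\ m^{q-p}\,\bar\eta^{p-1}|S|\,\Big(\tfrac12\bar\eta|D_zw|-2m\Big)\ \ge\ \tfrac14\bar\eta^p\,m^{q-p}e-32\,m^q .
$$
The second inequality is clear if $\bar\eta|D_zw|\ge8m$. Otherwise it follows from (3), which gives $\bar\eta^{p-1}|S|\le2(8m)^{p-1}\le16m^{p-1}$.

Integrate over $x\in B_{r-1}$, outside of which $D_z\varphi$ vanishes, and over $z$. Lemma 1 gives
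$$
\iint_{x\in B_{r-3}}m^{q-p}e\;dx\,d\nu\ \lesssim\ \|w\|_{q,r}^q+|h|\,\|w\|_{q,r}^{q-p+1}\ \lesssim\ |h|^{\gamma q}, \tag{6}
$$
where we used $\gamma(p-1)\le1$.

**Step 2: second differences.** Let $v=V_q(w)$. By (5) and (3),
$$|D_zv|\le q\,m^{q-1}|D_zw|\lesssim(m^{q-p}e)^{\frac12}\;T^{\frac{2-p}2}\;m^{\frac{q+p-2}2}.$$
By hypothesis, $\|T\|_{q,r-3}\lesssim|z|^{\gamma-1}$ and $\|m\|_{q,r-3}\lesssim|h|^\gamma$. Since $\frac12+\frac{2-p}{2q}+\frac{q+p-2}{2q}=1$, Hölder's inequality in $x$ gives
$$\|D_zv\|_{1,r-3}^2\lesssim\Big(\int_{B_{r-3}}m^{q-p}e\,dx\Big)\,|z|^{-\sigma}\,|h|^{\gamma(q+p-2)},\qquad\sigma=(1-\gamma)(2-p).$$
Note that $0\le\sigma\le1-s$. Apply Lemma 2, then the Cauchy–Schwarz inequality in $z$, then (2) and (6):
$$
\begin{aligned}
\|D_hv\|_{1,r-4}^2&\lesssim\Big\langle\int_{B_{r-3}}m^{q-p}e\,dx\Big\rangle_{|h|}\big\langle|z|^{-\sigma}\big\rangle_{|h|}\,|h|^{\gamma(q+p-2)}\\
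&\lesssim|h|^{\gamma q-\varepsilon-\sigma+\gamma(q+p-2)}=|h|^{2\gamma q+sp-2}.
\end{aligned}
$$
Thus $\|\tau_hv\|_{1,r-4}\lesssim|h|^{\gamma q+sp/2}$. Finally, (5) implies $|\tau_h^2u|^q=|\tau_hw|^q\le2^q|\tau_hv|$. ∎

**Proof of (i) and (ii).** Let $\kappa=s_0/4$, so that $sp/2\ge2\kappa$, and let $n=\lceil q/\kappa\rceil$. For $0\le j\le n$ put
$$\lambda_j=sp+j\kappa,\qquad q_j=\max\{p,\lambda_j\},\qquad\gamma_j=\lambda_j/q_j,\qquad r_j=R-2-4j.$$
Then $s\le\gamma_j\le1$ and $p\le q_j\le q+3$. We claim that
$$
\|\tau_hu\|_{q_j,r_j}\lesssim|h|^{\gamma_j}. \tag{7}
$$

For $j=0$ we have $(q_0,\gamma_0)=(p,s)$. Lemma 2, Jensen's inequality and (2) give
$$\|D_hu\|_{p,R-2}^p\lesssim|h|^{-\varepsilon}\int\|D_zu\|_{p,R-1}^p\,d\nu\le|h|^{-\varepsilon}(1-s)[u]^p_{W^{s,p}(B_R)}\le|h|^{(s-1)p},$$
which is (7).

Suppose (7) holds for some $j<n$. Since $|\tau_h^2u|\le4$, Proposition 4 gives
$$\|\tau_h^2u\|_{q_{j+1},r_{j+1}}^{q_{j+1}}\lesssim\|\tau_h^2u\|_{q_j,r_{j+1}}^{q_j}\lesssim|h|^{\lambda_j+2\kappa}=|h|^{\lambda_{j+1}+\kappa}.$$
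Now (4), with $c=\gamma_{j+1}$ and $b-c=\kappa/q_{j+1}\ge\kappa/(q+3)$, yields (7) for $j+1$.

Since $\lambda_n\ge q\ge p$, we have $\gamma_n=1$ and $q_n\ge q$. Hence
$$
\|D_hu\|_{q,R-L}\lesssim1,\qquad L=L(q,s_0):=4n+2. \tag{8}
$$
By the difference quotient criterion, $\nabla u$ exists and $\|\nabla u\|_{q,R-L}\lesssim1$. This proves (i). Part (ii) follows from (i) with $q=N/(1-\gamma)$ and Morrey's inequality $[u]_{C^{0,1-N/q}(B)}\le C(N,q)\|\nabla u\|_{L^q(B)}$ on balls $B$. ∎

## 4. Differentiability of the gradient

Let $q\ge2$, and fix $\delta>0$ with $\alpha+3\delta\le\beta_*$. Constants may now depend on $\delta$. Note that $s\le a<1$, so $\theta<1$, $\beta_*<1$ and $\delta<1$. Put
$$Q=q+\frac4\delta,\qquad\frac1\ell=\frac12+\frac{2-p}{2Q},\qquad p'=\frac p{p-1},\qquad R'=R-L(Q,s_0)-1.$$
Then $p\le\ell\le2$. By (8), applied with exponent $Q$,
$$
\|D_zu\|_{Q,R'+1}\lesssim1,\qquad\text{and hence}\qquad\|T\|_{Q,R'}\lesssim1. \tag{9}
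$$

For $r\le R'$ define the energy
$$E_r(h)=\iint_{x\in B_r}e\;dx\,d\nu(z).$$
Since $e\le2T^p$, we have $E_r(h)\lesssim1$. By (3), (9) and Hölder's inequality, $\|D_zw\|_{\ell,r}^2\lesssim\int_{B_r}e\,dx$. Lemma 2, Jensen's inequality and (2) then give $\|D_hw\|_{\ell,r-1}^2\lesssim|h|^{-\varepsilon}E_r(h)$. As $a=1-\varepsilon/2$, this says
$$
\|\tau_h^2u\|_{\ell,r-1}\lesssim|h|^aE_r(h)^{1/2}. \tag{10}
$$
We now show that the decay of the energy improves itself.

**Proposition 5.** *Let $6\le r\le R'$ and $\lambda,\mu\in[0,2]$, with $\mu<b:=a+\frac\lambda2+\frac\lambda{p'}$. If $E_r(h)\lesssim|h|^\lambda$ for all $h$, then*
$$E_{r-5}(h)\lesssim|h|^\mu,$$
*with a constant depending also on a lower bound for $b-\mu$.*

*Proof.* Take $\eta\in C_c^\infty(B_{r-3})$ with $\eta\ge0$, $\eta=1$ on $B_{r-4}$ and $\|\eta\|_{C^2}\lesssim1$. Define
$$G(x)=\int J(D_zu)\,D_z\eta\;d\nu(z),\qquad H(x)=\int S\,D_z\eta\;d\nu(z).$$
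Both functions vanish outside $B_{r-2}$, and $G$ does not depend on $h$. By the product rule,
$$\tau_hG(x)-H(x)=\int J(D_zu(x+h))\;\tau_hD_z\eta(x)\;d\nu(z).$$
Here $\tau_hD_z\eta$ is $O(|h|)$ and vanishes outside $B_{r-1}$. So (9) gives
$$\|G\|_{L^{p'}}\lesssim1,\qquad\|\tau_hG-H\|_{L^{p'}}\lesssim|h|.$$
By (3), $|S|^{p'}=|S|\,|S|^{1/(p-1)}\lesssim e$. Therefore $\|H\|_{L^{p'}}\lesssim E_r(h)^{1/p'}$. Since $\lambda\le2\le p'$, we conclude that
$$
\|\tau_hG\|_{L^{p'}}\lesssim|h|^{\lambda/p'}. \tag{11}
$$

Apply Lemma 1 with $\varphi=\eta w$. We have $D_z\varphi=\eta(x+z)D_zw+wD_z\eta$ and $\|w\|_{p,r}\lesssim|h|$. Hence
$$
E_{r-5}(h)\le-\int Hw\,dx+C|h|^2\le|I(h)|+C|h|^2,\qquad I(h):=\int\tau_hG\;\tau_hu\;dx. \tag{12}
$$

It remains to bound $I$. For any function $f$,
$$\tau_{2h}f=\tau_hf(\cdot+h)+\tau_hf,\qquad\tau_h^2f=\tau_hf(\cdot+h)-\tau_hf.$$
Apply this to $G$ and to $u$. The mixed terms cancel, and translation invariance of the integral gives the parallelogram identity
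$$I(2h)+\int\tau_h^2G\;\tau_h^2u\;dx=4I(h),\qquad|h|\le\tfrac12 .$$
For such $h$, the function $\tau_h^2G$ vanishes outside $B_{r-1}$. By (10), (11) and $p\le\ell$,
$$|4I(h)-I(2h)|\le2\|\tau_hG\|_{L^{p'}}\|\tau_h^2u\|_{p,r-1}\lesssim|h|^{b}.$$
Also $|I(h)|\lesssim1$. Lemma 3 with $k=2$ gives $|I(h)|\lesssim|h|^\mu$, and (12) finishes the proof. ∎

**Proof of (iii).** **Step 1: iteration.** Let $\Lambda=\min\{2,\frac{2ap}{2-p}\}$. Since $2a=2-p+sp$, we have $\Lambda\ge p>\delta$ and
$$a+\frac\Lambda2=\min\Big\{1+a,\ \frac{2a}{2-p}\Big\}=1+\theta .$$
For $0\le\lambda\le\Lambda-\delta$, the exponent $b$ of Proposition 5 satisfies
$$b-\lambda=a-\frac{2-p}{2p}\lambda\ \ge\ a\Big(1-\frac\lambda\Lambda\Big)\ \ge\ \frac{s_0\delta}2 .$$
Start from $\lambda=0$ and $r=R'$, and apply Proposition 5 repeatedly with $\mu=\min\{\lambda+s_0\delta/4,\ \Lambda-\delta\}$. After $n'=\lceil8/(s_0\delta)\rceil$ steps we reach $E_{R'-5n'}(h)\lesssim|h|^{\Lambda-\delta}$. With $\rho=R'-5n'-1$, estimate (10) becomes
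$$\|\tau_h^2u\|_{\ell,\rho}\lesssim|h|^{1+\theta-\delta/2}.$$

**Step 2: interpolation.** By (9) we also have $\|\tau_h^2u\|_{Q,\rho}\lesssim|h|$. Since $\ell\le q<Q$, there is $\vartheta\in(0,1]$ with $\frac1q=\frac\vartheta\ell+\frac{1-\vartheta}Q$. From $\frac1\ell-\frac1Q\le\frac12$ we get $\vartheta\ge\frac2q-\frac2Q\ge\frac2q-\frac\delta2$. Consequently
$$\vartheta\Big(\theta-\frac\delta2\Big)\ge\beta_*-\delta\ge\alpha+2\delta,$$
and Hölder's inequality gives
$$
\|\tau_h^2u\|_{q,\rho}\le\|\tau_h^2u\|_{\ell,\rho}^{\vartheta}\,\|\tau_h^2u\|_{Q,\rho}^{1-\vartheta}\lesssim|h|^{1+\alpha+2\delta}. \tag{13}
$$

**Step 3: passage to the gradient.** This step is standard, and we include it for completeness. Let $\omega$ be a unit vector. Sum the identity $D_\xi u-D_{2\xi}u=-\tau_\xi^2u/(2|\xi|)$ over $\xi=2^{-j}|h|\omega$, $j\ge1$. By (13),
$$\|\partial_\omega u-D_{|h|\omega}u\|_{q,\rho}\lesssim|h|^{\alpha+2\delta}.$$
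Since $\tau_h^2$ commutes with $D_{|h|\omega}$,
$$\|\tau_h^2\partial_\omega u\|_{q,\rho-2}\le4\|\partial_\omega u-D_{|h|\omega}u\|_{q,\rho}+\frac2{|h|}\|\tau_h^2u\|_{q,\rho}\lesssim|h|^{\alpha+2\delta}.$$
By (9), $\|\nabla u\|_{q,\rho}\lesssim1$. As $\alpha+\delta<1$, (4) now gives $\|\tau_h\nabla u\|_{q,\rho-2}\lesssim|h|^{\alpha+\delta}$. Finally, $\rho-2\ge R/2$ by the choice of $R$, so
$$[\nabla u]^q_{W^{\alpha,q}(B_{R/2})}\lesssim\int_{|h|\le1}\frac{\|\tau_h\nabla u\|^q_{q,R/2}}{|h|^{N+\alpha q}}\,dh+\|\nabla u\|_{q,R/2}^q\lesssim\int_{|h|\le1}|h|^{\delta q-N}dh+1\lesssim1 .$$
This proves (iii) and completes the proof of the theorem. ∎
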